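# A short proof of the Massera-type theorem for rectilinear crawling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gidoni and Margheri proved that if the shape–velocity dynamics of a periodically actuated elastic crawler has one bounded solution, then it has a periodic solution that attracts all solutions. We give a short elementary proof. The period map strictly decreases distances in the energy norm, and the theorem follows by minimising two continuous functions on compact sets. The proof needs only strict monotonicity of the friction, rather than strong monotonicity. A separate short argument shows that under the original hypotheses all solutions are bounded, which answers a question of Gidoni and Margheri.

## 1. Introduction

### The model

A crawler consists of $n\ge2$ point masses on a line, joined by actuated elastic links and subject to friction. Let $x\in\mathbb R^n$ be the vector of positions and $v=\dot x$ the velocity. The shape is $z=Px\in\mathbb R^{n-1}$, where $(Px)_i=x_{i+1}-x_i$.

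Let $M$ be the diagonal matrix of the positive masses. Let $A$ be the symmetric positive definite stiffness matrix on $\mathbb R^{n-1}$, called $\mathbb A_{\rm sh}$ in [GM], and put
$$B=P^\top A .$$
Since $P$ is onto and $A$ is invertible, **$B$ is injective**. The reduced equations of motion are
$$\dot z=Pv,\qquad M\dot v+F(t,v)+Bz=\ell(t).\tag{1}$$

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm. The hypotheses of [GM] are the following.

- **(A1)** $F\colon\mathbb R\times\mathbb R^n\to\mathbb R^n$ is a Carathéodory function, $T$-periodic in $t$.
- **(A2)** $F$ is locally Lipschitz in $v$, uniformly in $t$.
- **(A3)** $F(t,0)=0$ for all $t$.
- **(A4)** There is $\mu>0$ such that $\langle F(t,v)-F(t,\tilde v),v-\tilde v\rangle\ge\mu|v-\tilde v|^2$ for all $t,v,\tilde v$.
- **(A5)** $\ell=BL$, where $L\in L^\infty(\mathbb R;\mathbb R^{n-1})$ is $T$-periodic.

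In [GM] each $F_i$ depends only on $t$ and $v_i$. We do not need this.

Solutions are locally absolutely continuous and satisfy (1) almost everywhere. From the theory of differential equations we use only local existence, uniqueness, and the continuation of solutions that stay bounded [Hal, §I.5].

### Results

The first theorem is the main result of [GM] (Theorem 4.1 there), except for its last sentence, which is an extension.

**Theorem 1.** *Assume (A1)–(A5), and suppose that (1) has a solution bounded on $[0,\infty)$. Then (1) has a $T$-periodic solution $(z^*,v^*)$ on $\mathbb R$. Every solution $(z,v)$ exists for all future times and satisfies*
$$\lim_{t\to+\infty}\bigl(|z(t)-z^*(t)|+|v(t)-v^*(t)|\bigr)=0 .$$
*The same holds if (A4) is weakened to strict monotonicity:*
$$\langle F(t,v)-F(t,\tilde v),v-\tilde v\rangle>0\qquad\text{for all }t\text{ and all }v\ne\tilde v.\tag{S}$$

The second theorem is a supplement, and is not used in the proof of the first.

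**Theorem 2.** *Under (A1)–(A5), every solution of (1) exists and is bounded in the future. Hence the conclusion of Theorem 1 holds under (A1)–(A5) alone.*

### Previous work

The only earlier proof of the Gidoni–Margheri theorem that we know is the original one. It rests on the energy identity (3) below and has five further parts:

1. Global existence is proved by a Gronwall estimate.
2. Velocity differences are shown to tend to zero by a Barbalat-type theorem from [RHL], which must be adapted to the Carathéodory setting.
3. Moving time averages of shape differences are shown to tend to zero, using the Lipschitz bound on $F$.
4. An argument by contradiction turns this into pointwise convergence.
5. The periodic solution is obtained from the existence theorem for dissipative periodic systems [Pl, Corollary 2.1], a topological fixed point result.

Boundedness is proved in [GM, §5] in two cases. One is linear friction. The other requires equal masses, identical globally Lipschitz friction laws, and sufficiently stiff links. Whether (A1)–(A5) alone suffice is left open in the introduction of [GM].

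There is also a general theory of periodically forced monotone evolution equations and damped wave equations [H1, H2]. In that setting, periodic solutions can be obtained from the fixed point theorem for nonexpansive maps with a bounded orbit [BP]. Haraux [H3] gives boundedness results for $\ddot u+\mathcal Au+g(\dot u)=h(t)$ with $\mathcal A$ coercive and $g$ independent of time. For the crawler, the full stiffness matrix $BP$ is singular and the friction depends on time.

### What is new

The proof below keeps the energy identity and removes all five other parts. It replaces the asymptotic analysis by a look at the equality case of that identity over one period. It uses no quantitative estimate on $F$ and quotes no fixed point or stability theorem.

The tools are classical. Examining the equality case is the idea behind the Krasovskii–LaSalle principle. Steps 3 and 4 are the standard proof, in the compact case, of Edelstein's theorem on contractive maps [E], and we give them in full. Our contributions are the reduction of the Gidoni–Margheri theorem to this argument, its extension to (S), and Theorem 2.

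## 2. Proof of Theorem 1

We assume (S), which follows from (A4). Write $\eta=(z,v)$ and give the state space $\mathbb R^{2n-1}$ the energy norm
$$\|\eta\|^2=\langle Az,z\rangle+\langle Mv,v\rangle .$$

**Step 1. The distance between two solutions never increases.** The difference $(y,u)=\eta-\tilde\eta$ of two solutions satisfies
$$\dot y=Pu,\qquad M\dot u+By=-\bigl(F(t,v)-F(t,\tilde v)\bigr).\tag{2}$$
Since $\langle Ay,Pu\rangle=\langle By,u\rangle$, for almost every $t$ we have
$$\frac12\frac{d}{dt}\|\eta-\tilde\eta\|^2=\langle By+M\dot u,u\rangle=-\langle F(t,v)-F(t,\tilde v),v-\tilde v\rangle\le0.\tag{3}$$

A solution starting at a time $t_0\ge0$ therefore stays within a fixed distance of the given bounded solution. So it exists and is bounded on $[t_0,\infty)$. Time shifts by multiples of $T$ preserve (1), so it suffices from now on to consider solutions on $[0,\infty)$.

Define the period map $\Pi\colon\mathbb R^{2n-1}\to\mathbb R^{2n-1}$ by $\Pi(\eta(0))=\eta(T)$. Then $\Pi^k(\eta(0))=\eta(kT)$ for all $k\ge0$.

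**Step 2. Over one period the distance strictly decreases:**
$$\|\Pi a-\Pi\tilde a\|<\|a-\tilde a\|\qquad\text{whenever }a\ne\tilde a.\tag{4}$$
Suppose that two solutions are at the same distance at times $0$ and $T$. Then (3) and (S) force $u\equiv0$ on $[0,T]$. The second equation in (2) becomes $By=0$, so $y\equiv0$ on $[0,T]$ because $B$ is injective. Thus the two initial values coincide, which proves (4).

**Step 3. There is a periodic solution.** For $a\in\mathbb R^{2n-1}$, let $K_a$ be the closure of $\{\Pi^ka:k\ge0\}$. It is compact by Step 1. The map $\Pi$ is continuous by (4), so $\Pi(K_a)\subset K_a$.

Choose $p\in K_0$ minimising $\|p-\Pi p\|$. If $\Pi p\ne p$, then by (4) the point $\Pi p\in K_0$ gives a smaller value. Hence $\Pi p=p$. The solution $\eta^*$ with $\eta^*(0)=p$ is therefore $T$-periodic, and it extends periodically to $\mathbb R$.

**Step 4. It attracts every solution.** Let $\eta$ be a solution, and choose $q\in K_{\eta(0)}$ nearest to $p$. If $q\ne p$, then by (4) the point $\Pi q\in K_{\eta(0)}$ is nearer to $\Pi p=p$. Hence $q=p$, which means that
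$$\inf_{k\ge0}\|\eta(kT)-\eta^*(kT)\|=0 .$$
By Step 1 the function $t\mapsto\|\eta(t)-\eta^*(t)\|$ is nonincreasing, so it tends to $0$. ∎

## 3. Proof of Theorem 2

Adding a position–velocity cross term to the energy is a standard device, also used in [GM, §7]. We use a saturated cross term, of a kind familiar in the control of mechanical systems. The saturation means that we need an upper bound for $F$ only on a fixed ball, so its growth at infinity plays no role.

Fix $\varepsilon>0$ with $\varepsilon|M|\,|BP|\le\mu/2$, where matrices carry the operator norm. Along a solution of (1), put
$$b=\varepsilon\tanh(Bz),\qquad w=v+b,\qquad V=\tfrac12\|(z,w)\|^2,$$
with $\tanh$ applied to each coordinate. Since $|\tanh|\le1$, $|\tanh'|\le1$ and $\dot z=Pv$, we have
$$|b|\le\varepsilon\sqrt n,\qquad |M\dot b|\le\tfrac\mu2|v|\le\tfrac\mu2\bigl(|w|+\varepsilon\sqrt n\bigr).\tag{5}$$

By (1), almost everywhere,
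$$
\begin{aligned}
\dot V&=\langle Bz,w-b\rangle+\langle \ell-F(t,v)-Bz+M\dot b,\;w\rangle\\
&=-\langle Bz,b\rangle-\langle F(t,v)-F(t,-b),\,w\rangle+\langle \ell-F(t,-b)+M\dot b,\;w\rangle .
\end{aligned}
$$
We bound the three terms in the last line.

- The first is at most $\varepsilon n-\varepsilon|Bz|$, because $s\tanh s\ge|s|-1$ for all real $s$.
- The second is at most $-\mu|w|^2$ by (A4), because $w=v-(-b)$.
- The third is at most $C|w|+\frac\mu2|w|^2$, with $C$ independent of the solution. This follows from (5), since $\ell\in L^\infty$ and, by (A2) and (A3), $F$ is bounded on $\mathbb R\times\{\xi:|\xi|\le\varepsilon\sqrt n\}$.

Therefore
$$\dot V\le\varepsilon n-\varepsilon|Bz|-\tfrac\mu2|w|^2+C|w| .$$

Since $B$ is injective, the right-hand side tends to $-\infty$ as $\|(z,w)\|\to\infty$. So there is $R$ such that $\dot V\le0$ at almost every time at which $V>R$. As $V$ is locally absolutely continuous, it follows that
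$$V(t)\le\max\{V(t_0),R\}$$
for all $t\ge t_0$ in the interval of existence. Since $b$ is bounded, so is $(z,v)=(z,w-b)$. The solution therefore exists and is bounded on $[t_0,\infty)$. ∎

## 4. Remarks

**Uniqueness and stability.** The solution $\eta^*$ is Lyapunov stable by (3). It is also the only periodic solution, of any period. Indeed, if $\eta$ is a periodic solution, then $\eta(t+T)-\eta(t)$ is periodic and tends to $0$, so it vanishes. Then $\eta-\eta^*$ is $T$-periodic and tends to $0$, so it vanishes too.

**The motion of the crawler.** Choose $x_0$ with $Px_0=z^*(0)$ and put $x^*(t)=x_0+\int_0^tv^*(s)\,ds$. Then $(Px^*,\dot x^*)=\eta^*$, so $x^*$ is a motion with periodic shape and velocity. Since $\ker P=\mathbb R(1,\dots,1)^\top$, it is the only such motion up to rigid translation. Every motion converges to it in shape and velocity. This is [GM, Corollary 4.2], and by Theorem 2 it needs no boundedness assumption.

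**Strict and strong monotonicity.** Condition (S) allows smooth approximations of dry friction that violate (A4), such as $F_i(t,v_i)=\frac14\arctan(v_i)\,(5-\arctan v_i)$. For this law, [GM, Example 2] gives a resonant actuation with unbounded solutions. So the boundedness hypothesis of Theorem 1 is redundant under (A4), but cannot be dropped under (S).
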